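\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\title[The analytic form of Terao's conjecture for lines]{Logarithmic maps, rigidity, and the analytic form of Terao's conjecture for line arrangements}
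\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20; Secondary 14J60, 32S22, 52C35}
\keywords{Line arrangement, Terao's conjecture, cross-ratio, rigidity, Bogomolov inequality, Hirzebruch property}

\begin{document}

\begin{abstract}
We prove that the freeness of a complex line arrangement, with any number of lines, is determined by its intersection lattice together with the analytic types of its singular points, the branches being labelled. In fact these data determine a free arrangement up to projective equivalence. The only exception is complex conjugation of an arrangement of $3k$ lines with $k+1$ intersection points on each line. The proof compares two arrangements through the rank-three bundle of polynomial maps that send the lines of the first to the lines of the second. This bundle is unstable, and logarithmic derivations act on it. A Jacobian estimate and Bogomolov's inequality then either produce a linear map or force the exceptional point count, which we settle with a Hermitian metric. As a consequence, a free arrangement outside the exceptional class is defined over the field generated by the cross-ratios at its multiple points.
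\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A union of lines in $\PP^2_\C$ is a plane curve with very simple singularities. A double or triple point has no moduli, and a point of higher multiplicity is described by the cross-ratios of the lines through it. Freeness is a global property of the curve, and Terao's conjecture predicts that it depends only on the intersection lattice. The conjecture therefore makes two claims: that the moduli of the singularities are irrelevant, and that freeness cannot change once the lattice and these moduli are fixed. We prove the second claim for every number of lines.

Call two arrangements $\cA=\{H_1,\dots,H_n\}$ and $\cA'=\{H_1',\dots,H_n'\}$ \emph{locally isomorphic} if $H_i\mapsto H_i'$ is an isomorphism of intersection lattices that preserves the cross-ratio of every four concurrent lines. Equivalently, corresponding singular points are analytically isomorphic, branch by branch.

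\begin{theorem}\label{thm:main}
Let $\cA$ and $\cA'$ be locally isomorphic line arrangements in $\PP^2_\C$. Then $\cA$ is free if and only if $\cA'$ is free.
\end{theorem}

This follows from a stronger statement. An arrangement of $n$ lines has the \emph{Hirzebruch property} if each line contains exactly $n/3+1$ intersection points. Throughout, projective equivalences respect the labels of the lines.

\begin{theorem}[rigidity]\label{thm:rigid}
Let $\cA$ be a free line arrangement in $\PP^2_\C$, and let $\cA'$ be locally isomorphic to $\cA$. Then either $\cA'$ is projectively equivalent to $\cA$, or $\cA$ has the Hirzebruch property and $\cA'$ is projectively equivalent to the complex conjugate $\overline\cA$.
\end{theorem}

The second alternative occurs for infinitely many $n$, and the conclusion fails without freeness; see Examples~\ref{ex:ceva} and~\ref{ex:cubic}. We do not prove Terao's conjecture itself. What remains open for lines is the comparison of realisations whose singularities have different cross-ratios.

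Terao's conjecture has been verified, with the help of computers, for at most fourteen lines \cite{BK23}, for fifteen and sixteen \cite{AS16}, for seventeen by Monteiro, S\'a Earp and Silva \cite{MSS}, and for up to twenty by Anghel and Stan \cite{AS18,AS20}. For arbitrary $n$ it is known in special classes, such as divisionally free arrangements \cite{Abe16}. Yoshinaga's criterion \cite{Yos05} decides freeness from the lattice and the positions of the intersection points along one line, but these positions are not invariants of the singularities. Two recent examples limit what a general argument can achieve. The conjecture fails over $\mathbb F_{121}$ \cite{Tsu26}, and over $\C$ the generic splitting type is not determined by the lattice \cite{AAS26}. In the $21$-line family of \cite{AAS26}, the cross-ratios at the three points of multiplicity eight vary with the parameter.

The closest precedent for Theorem~\ref{thm:rigid} is infinitesimal. The logarithmic tangent bundle of a free curve has no first cohomology, so its first-order locally trivial deformations in the plane are induced by projective transformations; see \cite{Ser14}. This gives no information about a second arrangement that is not a small deformation of the first. Our proof makes that global comparison.

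It has three steps. First, we consider the polynomial maps $\C^3\to\C^3$ that send each $H_i$ into $H_i'$. They form the sections of a rank-three bundle $\cM$, and a projective equivalence is a section of degree one. If $\cA$ is free with exponents $(1,d_1,d_2)$, the local hypothesis gives $\cM$ the Chern classes of $\cO(-1)\oplus\cO(-d_1)\oplus\cO(-d_2)$. Bogomolov's inequality then bounds the instability of $\cM$ from below.

Second, we bound the instability from above. A destabilising quotient of rank one defines a rational map that contracts many lines of $\cA$. Its Jacobian and its derivatives along a basis of logarithmic derivations give the two inequalities of Theorem~\ref{thm:jacobian}. The upper and lower bounds meet exactly. Either $\cM$ has a linear section, or no line contains more than $n/3+1$ intersection points.

Third, in the remaining case each arrangement carries a distinguished Hermitian metric. The orthogonal projections attached to its lines span a Jordan algebra whose multiplication depends only on the local data. This algebra recovers the arrangement up to complex conjugation.

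Several of these ideas come from other settings. Comparing the homomorphisms between two locally isomorphic objects with the endomorphisms of one of them is Katz's method for rigid local systems \cite{Katz}. For reflection arrangements, polynomial maps to a Galois conjugate representation appear in the work of Orlik and Solomon \cite{OS80}. Differentiating a destabilising subsheaf is the device behind the Grauert--M\"ulich theorem \cite{HL}. Lemma~\ref{lem:tight} is the equality case of an inequality of Langer \cite{Lan03}, proved by the metric method of de Borbon and Panov \cite{dBP}.

Section~\ref{sec:maps} constructs the bundle, and Section~\ref{sec:jacobian} bounds its quotients. Section~\ref{sec:reduction} proves the dichotomy, Section~\ref{sec:metric} treats the exceptional case, and Section~\ref{sec:end} deduces the theorems and their consequences. No computer calculation is used.

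\section{Logarithmic maps and their Chern classes}\label{sec:maps}

\subsection{Derivations and local isomorphisms}
Let $V$ and $V'$ be three-dimensional complex vector spaces, and let $R=\C[x,y,z]$ be the ring of polynomial functions on $V$. The arrangements $\cA$ and $\cA'$ are given by linear forms $\alpha_i\in V^*$ and $\alpha_i'\in V'^*$. We use the same symbol for a point or line of a projective plane and for the corresponding linear subspace. For an intersection point $P$ of $\cA$, put $I_P=\{i:P\in H_i\}$ and $m_P=|I_P|$, and let $P'$ be the corresponding point of $\cA'$. Write $m=\max_Pm_P$, and let $s_H$ be the number of intersection points on $H$. We assume $n\ge2$.

The module of logarithmic derivations is
\[
D(\cA)=\{\theta\in R\otimes V:\alpha_i\mid\theta(\alpha_i)\text{ for all }i\}.
\]
The arrangement is free with exponents $(1,d_1,d_2)$, where $d_1\le d_2$, if $D(\cA)$ has a basis consisting of the Euler derivation $E$ and homogeneous derivations $\theta_1,\theta_2$ with coefficients of degrees $d_1,d_2$. In that case $n=1+d_1+d_2$ \cite[Chapter~4]{OT92}. Freeness is preserved when an automorphism of $\C$ is applied to the coefficients of the $\alpha_i$.

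The lines through $P$ are points of the projective line $\PP(V/P)$. Hence $\cA$ and $\cA'$ are locally isomorphic exactly when their labelled lattices agree and, for each $P$, there is a linear isomorphism $\Phi_P:V\to V'$ with
\begin{equation}\label{eq:local}
\alpha_i'\circ\Phi_P\in\C^*\alpha_i\qquad(i\in I_P).
\end{equation}
No compatibility between different $\Phi_P$ is assumed, and the condition is automatic when $m_P\le3$. An analytic isomorphism of germs that matches the branches yields \eqref{eq:local} on taking its derivative.

\begin{lemma}\label{lem:pencil}
If $\cA$ and $\cA'$ are locally isomorphic and $m\ge n-1$, then they are projectively equivalent.
\end{lemma}
\begin{proof}
Choose $P$ with $m_P=m$. If $m=n$, use $\Phi_P$. Otherwise let $H$ be the line missing $P$, so that $V=P\oplus H$ and $V'=P'\oplus H'$. Take the direct sum of any isomorphism $P\to P'$ with the map $H\simeq V/P\to V'/P'\simeq H'$ induced by $\Phi_P$.
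\end{proof}

Until the end of Section~\ref{sec:reduction} we assume that
\begin{equation}\label{eq:standing}
\cA\text{ is free with exponents }(1,d_1,d_2),\qquad
\cA'\text{ is locally isomorphic to }\cA,\qquad m\le n-2.
\end{equation}
In particular $n\ge4$.

\subsection{The bundle of logarithmic maps}
\begin{definition}
A \emph{logarithmic map} from $\cA$ to $\cA'$ is an element of the graded module
\[
M=\{g\in R\otimes V':\alpha_i\mid\alpha_i'(g)\text{ for all }i\}.
\]
\end{definition}
Thus $g$ is a polynomial map $V\to V'$ with $g(H_i)\subseteq H_i'$ for every $i$. When $\cA'=\cA$, the module $M$ is $D(\cA)$. The associated sheaf $\cM$ on $\PP^2=\PP(V)$ is defined by the exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow\cM\longrightarrow\cO\otimes V'
\xrightarrow{\ (\alpha_i')\ }\bigoplus_{i=1}^n\cO_{H_i}\longrightarrow\cT\longrightarrow0,
\end{equation}
where $\cT$ is the cokernel. It satisfies $H^0(\cM(k))=M_k$.

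\begin{lemma}\label{lem:chern}
The sheaf $\cM$ is locally free of rank three, and
\[
c_1(\cM)=-n,\qquad 2\ch_2(\cM)=1+d_1^2+d_2^2.
\]
\end{lemma}
\begin{proof}
Near an intersection point $P$, only the summands with $i\in I_P$ occur in \eqref{eq:sequence}. By \eqref{eq:local}, the map $\Phi_P$ and a rescaling of these summands identify the middle map of \eqref{eq:sequence} with the corresponding map for the pair $(\cA,\cA)$. Near any other point at most one summand occurs; there too the two maps can be identified, and both are surjective.

It follows that $\cM$ is locally isomorphic to the sheaf of $D(\cA)$, which is $\cO(-1)\oplus\cO(-d_1)\oplus\cO(-d_2)$. It also follows that $\cT$ has the same finite length for the two pairs. Additivity of the Chern character in \eqref{eq:sequence} gives the formulas.
\end{proof}

A derivation $\theta\in D(\cA)$ of degree $d$ acts on $V'$-valued functions componentwise. Since it preserves each ideal $(\alpha_i)$ and $\alpha_i'(\theta(g))=\theta(\alpha_i'(g))$, it preserves $M$. We obtain a $\C$-linear map of sheaves
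\begin{equation}\label{eq:action}
\theta:\cM\longrightarrow\cM(d-1),\qquad \theta(fg)=\theta(f)\,g+f\,\theta(g).
\end{equation}

\subsection{Sections of low degree}
\begin{lemma}\label{lem:linear}
We have $M_0=0$, and every non-zero element of $M_1$ is a projective equivalence from $\cA$ to $\cA'$. Moreover,
\begin{equation}\label{eq:exponents}
d_1\ge2,\qquad d_2\ge m-1.
\end{equation}
\end{lemma}
\begin{proof}
A non-zero element of $M_0$ would give a point on all the lines of $\cA'$. Now let $0\ne g\in M_1$, so that $\alpha_i'\circ g=c_i\alpha_i$ with $c_i\in\C$.

Suppose that $g$ has rank two, with kernel $P$. If $P\notin H_i$, then $c_i=0$, so the image of $g$ is $H_i'$. This can happen for at most one $i$, whence $m\ge n-1$. Suppose instead that $g=\ell\otimes v$ has rank one. Then $\alpha_i'(v)\ell=c_i\alpha_i$, so $\alpha_i'(v)=0$ for all but at most one $i$, and again $m\ge n-1$. Both cases contradict \eqref{eq:standing}. Thus $g$ is invertible and $g(H_i)=H_i'$.

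Apply this to the pair $(\cA,\cA)$. It gives $d_1\ne0$. If $d_1=1$, subtracting a suitable multiple of $E$ from $\theta_1$ gives a non-zero singular element of $D(\cA)_1$, which is impossible.

Finally, put a point of multiplicity $m$ at $x=y=0$. For $\theta\in D(\cA)$, the polynomial $x\theta(y)-y\theta(x)$ vanishes on the $m$ lines through this point. If $d_2+1<m$, it is zero for each of $E,\theta_1,\theta_2$, and hence for all $\theta\in D(\cA)$. This fails for $\theta=\alpha_1\cdots\alpha_n\partial_y$.
\end{proof}

\section{A Jacobian bound for rank-one quotients}\label{sec:jacobian}

The sheaf of $D(\cA)$ has no rank-one quotient of degree below $-d_2$. The bundle $\cM$ can have such a quotient, but only under strong restrictions. Semistability is always meant with respect to the slope $c_1/\operatorname{rank}$.

\begin{theorem}\label{thm:jacobian}
Let $\cK\subset\cM$ be a saturated subsheaf of rank two, and put $q=-c_1(\cM/\cK)$. Suppose that $q>d_2$.
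\begin{enumerate}
\item[(a)] We have $q\le 2n/3-1$. If equality holds, then $s_H\le n/3+1$ for every $H\in\cA$.
\item[(b)] If $\cF\subseteq\cK$ is a non-zero semistable subsheaf of slope $-e$, then $q\le e+d_2-1$.
\end{enumerate}
\end{theorem}

We first describe the quotient by a polynomial map $G:V\to V'^*$. We then show that the hypothesis $q>d_2$ makes $G$ dominant. Both inequalities come from differentiating $G$.

\subsection{The map associated with a quotient}
The generic fibre of $\cK$ is a plane in $\C(\PP^2)\otimes V'$. Clearing denominators in its equation gives an element
\[
G\in R_\gamma\otimes V'^*
\]
whose three components have no common factor. Since $\cK$ is saturated, it is the kernel of $\cM\to\cO(\gamma)$, $g\mapsto\langle G,g\rangle$. Define
\[
I=\{i:G|_{H_i}=f_i\,\alpha_i'\text{ for some form }f_i\text{ on }H_i\}.
\]
For $i\in I$ the form $f_i$ has degree $\gamma$, and it is non-zero because $\alpha_i$ does not divide $G$. Thus the rational map defined by $G$ contracts $H_i$ to the point $[\alpha_i']$.

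\begin{lemma}\label{lem:degree}
We have $q=|I|-\gamma$.
\end{lemma}
\begin{proof}
The quotient $\cM/\cK$ is the image of $\cM$ in $\cO(\gamma)$, and its first Chern class can be computed at the generic points of curves. Along a curve outside $\cA$ we have $\cM=\cO\otimes V'$, and the map is onto.

At the generic point of $H_i$, the module $\cM$ is generated by the constant vectors in $H_i'$ and by $av$, where $a$ is a local equation of $H_i$ and $v\in V'\setminus H_i'$. If $i\notin I$, some vector in $H_i'$ pairs with $G$ to give a unit. If $i\in I$, all these pairings are divisible by $a$, while $\langle G,v\rangle$ is a unit. The image is then exactly the ideal $(a)$. Hence $c_1(\cM/\cK)=\gamma-|I|$.
\end{proof}

\subsection{Maps with vanishing Jacobian}
Write $\Jac G$ for the Jacobian determinant of the three components of $G$.

\begin{lemma}\label{lem:degenerate}
If $\Jac G=0$, then $q\le m-1$.
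\end{lemma}
\begin{proof}
If $\gamma=0$, then $|I|\le1$, so $q\le1\le m-1$. Assume $\gamma\ge1$. The components of $G$ are algebraically dependent and have no common factor. Therefore the closure of the image of $G:\PP^2\dashrightarrow\PP(V'^*)$ is an irreducible curve $C$, and it contains $[\alpha_i']$ for every $i\in I$.

If $C$ is a line, the lines $H_i'$ with $i\in I$ are concurrent. Then $|I|\le m$, and Lemma~\ref{lem:degree} gives $q\le m-1$.

Suppose that $C$ is not a line. It is rational by L\"uroth's theorem, so its normalisation $\PP^1\to C$ is given by a triple $\Psi$ of binary forms, of some degree $c$, with no common zero. Lifting $G$ to the normalisation gives coprime forms $a,b\in R$ of a common degree $k\ge1$ such that $G$ is proportional to $\Psi(a,b)$. The components of $\Psi(a,b)$ vanish simultaneously only on the finite set $a=b=0$. Hence the factor of proportionality is constant, and $\gamma=ck$.

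For $i\in I$, the function $(a:b)$ has a constant value $t_i$ on $H_i$, and $\Psi(t_i)=[\alpha_i']$. The values $t_i$ are distinct. Two lines indexed by $I$ therefore meet at a point where $a=b=0$, and each line contains at most $k$ such points.

For an intersection point $P$, let $v$ span $P'$. The binary form $\langle\Psi,v\rangle$ has degree $c$, and it is non-zero because $C$ is not a line. It vanishes at $t_j$ for each $j\in I\cap I_P$, so $|I\cap I_P|\le c$. If $I$ is non-empty, counting its lines according to where they meet a fixed one gives
\[
|I|\le1+k(c-1)\le\gamma.
\]
Thus $q\le0$ in this case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jacobian}}
By \eqref{eq:exponents}, we have $q>m-1$. Lemma~\ref{lem:degenerate} shows that $\Jac G$ is a non-zero form of degree $3(\gamma-1)$.

For $i\in I$, the map $G$ sends the plane $H_i\subset V$ into the line $\C\alpha_i'$. Its differential is therefore singular along $H_i$, so $\alpha_i\mid\Jac G$. Consequently $|I|\le3(\gamma-1)$, and
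\[
q=|I|-\gamma\le\tfrac23|I|-1\le\tfrac23n-1.
\]
Equality forces $|I|=n$ and $\gamma=n/3+1$. In that case, at $P=H_i\cap H_j$ the value of $G$ is a multiple of both $\alpha_i'$ and $\alpha_j'$, so it is zero. Every intersection point on $H_i$ is thus a zero of $f_i$, and $s_{H_i}\le\gamma$. This proves (a).

For (b), let $\nu\in\{1,2\}$. By the Leibniz rule in \eqref{eq:action}, the map
\[
\sigma_\nu:\cF\longrightarrow(\cM/\cK)(d_\nu-1),\qquad g\longmapsto\theta_\nu(g)\bmod\cK,
\]
is $\cO$-linear. Suppose that $\sigma_1=\sigma_2=0$, and let $g$ be a non-zero local section of $\cF$. Then $\langle G,g\rangle=0$ and $\langle G,\theta_\nu(g)\rangle=0$. Differentiating the first identity, and using $E(G)=\gamma G$, gives
\[
\langle E(G),g\rangle=\langle\theta_1(G),g\rangle=\langle\theta_2(G),g\rangle=0.
\]
At a general point of $V$ the vectors $E,\theta_1,\theta_2$ are independent and $dG$ is invertible. The three covectors above then span $V'^*$, so $g=0$, a contradiction.

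Hence some $\sigma_\nu$ is non-zero. Its image has rank one. As a quotient of the semistable sheaf $\cF$, it has degree at least $-e$. As a subsheaf of the target, it has degree at most $-q+d_\nu-1$. Therefore $q\le e+d_2-1$. \qed

\section{The reduction to the Hirzebruch property}\label{sec:reduction}

We now play the two bounds of Theorem~\ref{thm:jacobian} against the second Chern class.

\begin{theorem}\label{thm:dichotomy}
Under \eqref{eq:standing}, either $\cA'$ is projectively equivalent to $\cA$, or $s_H\le n/3+1$ for every $H\in\cA$.
\end{theorem}

We use two standard results. A torsion-free sheaf on $\PP^2_\C$ has a Harder--Narasimhan filtration, whose successive quotients are torsion-free and semistable with strictly decreasing slopes \cite[\S1.6]{HL}. Bogomolov's inequality \cite[Thm.~3.4.1]{HL} states that a semistable torsion-free sheaf of rank $\rho$ satisfies $2\rho c_2\ge(\rho-1)c_1^2$, that is,
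\[
2\ch_2\le c_1^2/\rho.
\]
Let $e_1\le e_2\le e_3$ be the negatives of the slopes in the filtration of $\cM$, each repeated according to the rank of its quotient. Summing Bogomolov's inequality over the quotients and using Lemma~\ref{lem:chern} gives
\begin{equation}\label{eq:bogomolov}
e_1+e_2+e_3=1+d_1+d_2,\qquad
\Delta:=(1+d_1^2+d_2^2)-(e_1^2+e_2^2+e_3^2)\le0.
\end{equation}
Let $\cF$ be the first non-zero term of the filtration. It is semistable of slope $-e_1$. If it has rank one, it is reflexive, being saturated in a vector bundle. Then $\cF\simeq\cO(-e_1)$, and $M_{e_1}\ne0$.

\begin{lemma}\label{lem:first}
We have $e_1\ge1$. If $e_1=1$, then $\cA'$ is projectively equivalent to $\cA$.
\end{lemma}
\begin{proof}
If $\cF$ has rank one, both assertions follow from Lemma~\ref{lem:linear}. If it has rank three, then $e_1=n/3>1$. If it has rank two, Theorem~\ref{thm:jacobian}(a) with $\cK=\cF$ gives $e_3\le\max\{d_2,2n/3-1\}$. Both numbers are smaller than $n-2$, since $d_1\ge2$ and $n\ge4$. Thus $2e_1=n-e_3>2$.
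\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Write
\[
e_1=1+j,\qquad e_2=d_1-j-u,\qquad e_3=d_2+u.
\]
Lemma~\ref{lem:first} gives $j\ge0$. There are two cases.

\emph{The case $u\le0$.} Factoring each difference of squares gives
\[
\Delta=j\bigl((e_2-e_1)+(d_1-1)\bigr)-u\bigl((e_3-e_2)+(d_2-d_1)\bigr).
\]
The second term, including its sign, is non-negative, and the coefficient of $j$ is positive. By \eqref{eq:bogomolov}, we must have $j=0$. Lemma~\ref{lem:first} then gives a projective equivalence.

\emph{The case $u>0$.} Here $e_2<d_1\le d_2<e_3$. The last quotient of the filtration therefore has rank one. Write it as $\cM/\cK$, so that $\cF\subseteq\cK$ and $q=e_3>d_2$. Theorem~\ref{thm:jacobian} gives
\[
2n-3-3e_3\ge0,\qquad t:=j-u\ge0.
\]
Compare both $(1,d_1,d_2)$ and $(e_1,e_2,e_3)$ with the triple
\[
(1+u,\ d_1-2u,\ d_2+u)=(e_1-t,\ e_2+t,\ e_3),
\]
and let $S$ be the sum of the squares of its entries. Then
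\begin{align*}
(1+d_1^2+d_2^2)-S&=2u(2d_1-d_2-1-3u)=2u(2n-3-3e_3),\\
S-(e_1^2+e_2^2+e_3^2)&=2t(e_2-e_1+t).
\end{align*}
Both expressions are non-negative, and their sum is $\Delta\le0$. Since $u>0$, it follows that $e_3=2n/3-1$. The equality statement in Theorem~\ref{thm:jacobian}(a) completes the proof.
\end{proof}

\section{Balanced metrics and the exceptional case}\label{sec:metric}

In the second alternative of Theorem~\ref{thm:dichotomy}, the point count is so restrictive that freeness is no longer needed.

\begin{theorem}\label{thm:hirzebruch}
Let $\cA$ and $\cA'$ be locally isomorphic arrangements of $n$ lines with $m\le n-2$ and $s_H\le n/3+1$ for all $H$. Then $\cA$ has the Hirzebruch property, and $\cA'$ is projectively equivalent to $\cA$ or to $\overline\cA$.
\end{theorem}

We keep these hypotheses throughout the section. We first show that, for suitable Hermitian metrics, corresponding pairs of lines make the same angle.

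\subsection{The balanced metric}
Let $v_1,\dots,v_N$ be non-zero vectors in a complex vector space $W$ of dimension $\rho$. A Hermitian inner product on $W$ is \emph{balanced} for these vectors if the orthogonal projections onto the lines $\C v_i$ have sum $(N/\rho)\Id$. The next statement is a well-known case of the Kempf--Ness theorem \cite{KN79}; we recall its proof.

\begin{lemma}\label{lem:balanced}
Suppose that each subspace $0\ne U\ne W$ contains fewer than $N\dim U/\rho$ of the vectors $v_i$. Then a balanced inner product exists, and it is unique up to a positive scalar.
\end{lemma}
\begin{proof}
Fix an auxiliary inner product. On positive Hermitian forms $h$ of determinant one, consider $F(h)=\sum_i\log h(v_i,v_i)$. Differentiation shows that its critical points are the balanced forms.

Take a sequence of forms leaving every compact set, with eigenvalues $\lambda_1\le\dots\le\lambda_\rho$. After passing to a subsequence, orthonormal eigenbases converge. Let $U_a$ be spanned by the first $a$ limiting eigenvectors, and let $N_a$ count the vectors $v_i$ in $U_a$. If $v_i\notin U_{a-1}$, then $h(v_i,v_i)$ is eventually at least a fixed positive multiple of $\lambda_a$. Using $\prod_a\lambda_a=1$, we obtain
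\[
F(h)\ge\sum_{a<\rho}\Bigl(\frac{Na}{\rho}-N_a\Bigr)\log\frac{\lambda_{a+1}}{\lambda_a}-O(1)\longrightarrow\infty.
\]
Thus $F$ attains a minimum.

Two distinct forms are joined, in a suitable basis, by a path $h_s=\operatorname{diag}(\exp(sx_a))$ with $\sum_ax_a=0$ and $x\ne0$. Each function $\log h_s(v_i,v_i)$ is convex in $s$, and it is strictly convex unless $v_i$ lies in an eigenspace of $\operatorname{diag}(x_a)$. By hypothesis, these eigenspaces together contain fewer than $N$ of the vectors. Hence $F(h_s)$ is strictly convex, and the two forms cannot both be critical.
\end{proof}

A line missing a point of multiplicity $m$ contains at least $m$ intersection points. Since $n\ge4$, we have $m\le n/3+1<2n/3$ and $1<n/3$. Lemma~\ref{lem:balanced} therefore gives a balanced inner product on $V^*$ for $\alpha_1,\dots,\alpha_n$. Let $\pi_i$ be the orthogonal projection onto $\C\alpha_i$. Let $W_P$ be the plane spanned by the $\alpha_i$ with $i\in I_P$, and let $\Pi_P$ be the orthogonal projection onto it. Define $\pi_i'$, $W_P'$ and $\Pi_P'$ in the same way for $\cA'$.

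\begin{lemma}\label{lem:tight}
Every line satisfies $s_H=n/3+1$, and at every intersection point
\begin{equation}\label{eq:tight}
\sum_{i\in I_P}\pi_i=\frac{m_P}{2}\,\Pi_P.
\end{equation}
The same holds for $\cA'$, and $\tr(\pi_i\pi_j)=\tr(\pi_i'\pi_j')$ for all $i,j$.
\end{lemma}
\begin{proof}
The left side $S_P$ of \eqref{eq:tight} is Hermitian, with image $W_P$ and trace $m_P$. Thus $\tr S_P^2\ge m_P^2/2$, with equality exactly when \eqref{eq:tight} holds. Each pair of lines has one intersection point, so $\sum_Pm_P(m_P-1)=n(n-1)$. Also $\sum_Pm_P=\sum_Hs_H$. Therefore
\[
\frac{n^2}{3}=\tr\Bigl(\sum_i\pi_i\Bigr)^2
=n+\sum_P(\tr S_P^2-m_P)
\ge n+\frac12\Bigl(n(n-1)-\sum_Hs_H\Bigr)\ge\frac{n^2}{3}.
\]
Equality holds throughout. This proves the first assertions, for either arrangement.

Now let $P=H_i\cap H_j$. If $m_P=2$, equation~\eqref{eq:tight} says that $\alpha_i$ and $\alpha_j$ are orthogonal, so both traces vanish. If $m_P\ge3$, it says that the induced inner product on $W_P$ is balanced for the forms indexed by $I_P$, and likewise on $W_P'$. By \eqref{eq:local}, the map $\Phi_P^*:W_P'\to W_P$ matches these forms up to scalars. Uniqueness in Lemma~\ref{lem:balanced} makes it a multiple of an isometry, so the traces agree.
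\end{proof}

\subsection{The Jordan algebra of the arrangement}
Angles alone need not determine a finite configuration up to a unitary or antiunitary map. Equation~\eqref{eq:tight} supplies the missing structure. Put $X\circ Y=XY+YX$, and let $J$ and $J'$ be the real spans of the $\pi_i$ and of the $\pi_i'$. Both carry the positive definite form $\tr(XY)$.

\begin{lemma}\label{lem:jordan}
The spaces $J$ and $J'$ are closed under $\circ$. There is a linear isometry $\Lambda:J\to J'$ that preserves $\circ$ and satisfies
\[
\Lambda(\pi_i)=\pi_i',\qquad \Lambda(\Pi_P)=\Pi_P',\qquad\Lambda(\Id)=\Id.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tight}, the two spanning families have the same Gram matrix. Hence $\pi_i\mapsto\pi_i'$ extends to a linear isometry. Its values on $\Pi_P$ and $\Id$ follow from \eqref{eq:tight} and from the balancing condition.

If $P=H_i\cap H_j$, then $\pi_i-\pi_j$ is a traceless Hermitian operator supported on the plane $W_P$. Its square is therefore $(1-\tr(\pi_i\pi_j))\Pi_P$. Expanding gives
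\[
\pi_i\circ\pi_j=\pi_i+\pi_j-\bigl(1-\tr(\pi_i\pi_j)\bigr)\Pi_P.
\]
Also $\pi_i\circ\pi_i=2\pi_i$. The same formulas, with the same coefficients, hold in $J'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hirzebruch}]
The Hirzebruch property was obtained in Lemma~\ref{lem:tight}. It remains to identify $\Lambda$, which we do as in the usual proof of Wigner's theorem.

Choose $P$ and $i\in I_P$. The operators
\[
E_1=\pi_i,\qquad E_2=\Pi_P-\pi_i,\qquad E_3=\Id-\Pi_P
\]
are mutually orthogonal rank-one projections in $J$, and so are their images in $J'$. Choose orthonormal bases of $V^*$ and $V'^*$ in which both triples are the diagonal matrix units. For $a\ne b$, let $T_{ab}(z)$ be the matrix with entries $z$ at $(a,b)$ and $\bar z$ at $(b,a)$, and zeros elsewhere. For a Hermitian matrix $X$ and distinct indices $a,b,c$,
\begin{equation}\label{eq:peirce}
E_a\circ(E_b\circ X)=T_{ab}(X_{ab}),\qquad T_{ab}(z)\circ T_{bc}(1)=T_{ac}(z).
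\end{equation}
The first identity shows that $J$ is spanned by the $E_a$ and by the matrices $T_{ab}(z)$ that it contains. It also shows that $\Lambda$ sends such a matrix to some $T_{ab}(z')$, and $|z'|=|z|$ because $\Lambda$ is an isometry.

At least two of the three off-diagonal positions occur in $J$. Otherwise some $E_a$ would commute with every $\pi_j$. Each $\alpha_j$ would then lie in the image or the kernel of $E_a$, giving $m\ge n-1$. Renumber so that the positions $(1,2)$ and $(1,3)$ occur. After multiplying the second and third vectors of each basis by scalars of modulus one, we may assume that $T_{12}(1)$ and $T_{13}(1)$ belong to $J$ and are fixed by $\Lambda$. By \eqref{eq:peirce}, the same is true of $T_{23}(1)$. Thus $J$ contains all real symmetric matrices, and $\Lambda$ fixes them.

If $J$ contains nothing else, $\Lambda$ is the identity. Otherwise $J$ contains some $T_{ab}(\sqrt{-1})$, and hence all of them, by \eqref{eq:peirce}. The isometry $\Lambda$ fixes $T_{ab}(1)$, so it sends $T_{ab}(\sqrt{-1})$ to $\pm T_{ab}(\sqrt{-1})$. The second identity in \eqref{eq:peirce} shows that the sign is the same in all three positions.

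Thus $\Lambda$ is either the identity or entrywise complex conjugation. In the chosen bases, either $\pi_j'=\pi_j$ for all $j$, or $\pi_j'=\overline{\pi_j}$ for all $j$. Since these projections have images $\C\alpha_j'$ and $\C\alpha_j$, the arrangement $\cA'$ is equivalent to $\cA$ or to $\overline\cA$.
\end{proof}

\section{The main theorems and their consequences}\label{sec:end}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The statement is trivial for $n\le1$, and Lemma~\ref{lem:pencil} covers $m\ge n-1$. In all other cases \eqref{eq:standing} holds. Theorem~\ref{thm:dichotomy} then gives either a projective equivalence or the hypotheses of Theorem~\ref{thm:hirzebruch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Local isomorphism is symmetric, so suppose that $\cA$ is free. Then $\overline\cA$ is also free, and $\cA'$ is equivalent to one of them.
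\end{proof}

\subsection{Realisation spaces and fields of definition}
Let $c(\cA)$ be the list of the cross-ratios of all ordered quadruples of concurrent lines of $\cA$. It defines a map from the realisation space of the lattice to the product of the moduli spaces $M_{0,m_P}$ with $m_P\ge4$. By Theorem~\ref{thm:rigid}, the free locus is a union of fibres of this map, and each of these fibres contains at most two projective classes.

\begin{corollary}\label{cor:terao}
Let $\cA$ be free, and let $\cA'$ have the same labelled lattice. If $c(\cA')=\sigma(c(\cA))$ for some $\sigma\in\Aut(\C)$, then $\cA'$ is free. In particular, Terao's conjecture holds for every lattice that determines $c$ up to an automorphism of $\C$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $\sigma(\cA)$ and $\cA'$.
\end{proof}

An arrangement with $m\le n-2$ contains four lines of which no three are concurrent. Normalise their equations to $x,y,z,x+y+z$. The ratios of the coefficients of the equations of its lines then generate its field of definition $K$. This contains the field $k=\Q(c(\cA))$.

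\begin{corollary}\label{cor:field}
Let $\cA$ be free, with $m\le n-2$. Then either $K=k$, or $\cA$ has the Hirzebruch property and $K$ is a totally imaginary quadratic extension of the totally real number field $k$. In particular, a free arrangement without the Hirzebruch property is real if its cross-ratios $c(\cA)$ are real, and is defined over $\Q$ if they are rational.
\end{corollary}
\begin{proof}
For $\sigma\in\Aut(\C/k)$, the arrangement $\sigma(\cA)$ is locally isomorphic to $\cA$. The arrangements $\cA$, $\overline\cA$ and $\sigma(\cA)$ share the four normalised lines, so an equivalence between any two of them is the identity. By Theorem~\ref{thm:rigid}, the restriction $\sigma|_K$ is the identity or complex conjugation.

The fixed field of $\Aut(\C/k)$ is $k$. If every restriction is the identity, then $K=k$. Otherwise $\cA$ has the Hirzebruch property, $K\not\subset\RR$, and the orbit of each $z\in K$ is $\{z,\bar z\}$. It follows that $K\cap\RR=k$ and that $z+\bar z\in k$. Thus $K$ is stable under complex conjugation, and $[K:k]=2$.

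In this case the same argument applies to the free arrangement $\tau(\cA)$, for any $\tau\in\Aut(\C)$. It gives $\tau(k)\subset\RR$ and $\tau(K)\not\subset\RR$. A transcendental number has non-real conjugates, so the finitely generated field $k$ is a totally real number field, and $K$ is totally imaginary.
\end{proof}

\subsection{Sharpness}
\begin{example}\label{ex:ceva}
For $N\ge3$, let $\cA$ be defined by
\[
(x^N-y^N)(y^N-z^N)(z^N-x^N).
\]
It is free with exponents $(1,N+1,2N-2)$ \cite[Chapter~6]{OT92}. Its intersection points are the three coordinate points, of multiplicity $N$, and $N^2$ triple points. Complex conjugation acts on the slopes at each coordinate point by the M\"obius transformation $\zeta\mapsto\zeta^{-1}$. Hence $\overline\cA$ is locally isomorphic to $\cA$. A labelled equivalence between them would fix the coordinate points and $(1:1:1)$, so there is none. The map of Section~\ref{sec:jacobian} is
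\[
G=\bigl(x(y^N-z^N),\ y(z^N-x^N),\ z(x^N-y^N)\bigr).
\]
It contracts all $3N$ lines and gives $q=2N-1$, which is equality in Theorem~\ref{thm:jacobian}(a).
\end{example}

\begin{example}\label{ex:cubic}
Take a cyclic subgroup of order $n\ge10$ of a smooth plane cubic, with a flex as origin. The dual lines have only double and triple points, and their lattice does not depend on the cubic. All these arrangements are therefore locally isomorphic. The $n$ points determine the cubic, so there are infinitely many projective classes. Thus freeness cannot be omitted from Theorem~\ref{thm:rigid}.
\end{example}

\begin{remark}
In Sections~\ref{sec:jacobian} and~\ref{sec:reduction}, the equality of cross-ratios enters only through Lemma~\ref{lem:chern}. Without it, $\ch_2(\cM)$ can be smaller, and the inequality in \eqref{eq:bogomolov} is lost. This is why the argument stops short of Terao's conjecture. It does show that the two members of any counterexample have different cross-ratios at some point of multiplicity at least four, and that no automorphism of $\C$ makes all their cross-ratios agree.
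\end{remark}

\end{document}
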